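\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diff}{\partial}
\newcommand{\bdiff}{\bar{\partial}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cotJ}{T^*\!\m{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Darboux coordinates and the complexified Hitchin-cscK system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} We give a short proof of Scarpa's complexification theorem for the equations that couple scalar curvature to a first-order deformation of the complex structure. In the complex Darboux coordinates $(z,\diff\rho/\diff z)$ of a K\"ahler potential $\rho$, his connection is differentiation with the coordinates held fixed. Flatness is then immediate, and the complexified orbits are read off from one identity between vector fields. The same identity gives short proofs of his theorems on the linearized equation and on toric manifolds. We also show that horizontal extensions need not exist, and we describe the orbits without assuming that they do.
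\end{abstract}

\section{Introduction}

Let $(M,\omega_0)$ be a compact connected symplectic manifold of dimension $2n$. Following Scarpa~\cite{Sca}, we write $\cotJ$ for the space of pairs $(J,\alpha)$ of the following kind: $J$ is an integrable complex structure compatible with $\omega_0$, and $\alpha\in\m{A}^{0,1}(T^{1,0}M)$ is $\bdiff$-closed and \emph{compatible} with $\omega_0$, which means that $g_J(\alpha\cdot,\cdot)$ is symmetric. We record a pair as a single real endomorphism over the dual numbers,
\[
\JJ=J+\varepsilon(\alpha+\bar\alpha),\qquad \varepsilon^2=0 .
\]
The complex structure on $\cotJ$ is that of \cite[Appendix A]{Sca}, namely $\bm I\dot\JJ=\JJ\dot\JJ$.

A real function $h$ has Hamiltonian field $X_h=J\nabla h$, and acts on $\cotJ$ by $\hat h=\m L_{X_h}\JJ$. Let $f$ be a smooth symmetric function of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\bar\alpha\alpha$, and put $\dd^cf=-\dd f\circ\bm I$. Let $\bm\Omega$ be the sum of the Fujiki--Donaldson form and $\dd\dd^c\int_Mf\,\omega_0^n/n!$. The system studied in \cite{Sca} is
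\begin{equation}\label{eq:system}
\mm_{\bm\Theta}(J,\alpha)=0,\qquad \mm_{\bm\Omega}(J,\alpha)=0 .
\end{equation}
Here $\mm_{\bm\Theta}=\m D^*\alpha$, where $\m D=\bdiff\nabla^{1,0}$, and the function $\mm_{\bm\Omega}$ is defined by
\begin{equation}\label{eq:mm}
\langle\mm_{\bm\Omega},h\rangle_{L^2}=\int_M\left(2(s-\hat s)h+\dd^cf(\hat h)\right)\frac{\omega_0^n}{n!},
\end{equation}
with $s$ the trace of the Ricci form and $\hat s$ its average. Both maps depend naturally on the three tensors involved. That is, for each of them and for every diffeomorphism $\psi$,
\begin{equation}\label{eq:natural}
\mm(\psi^*\omega,\psi^*J,\psi^*\alpha)=\psi^*\mm(\omega,J,\alpha).
\end{equation}

Our subject is the main theorem of \cite{Sca}, Theorem 1.1 there, which rewrites \eqref{eq:system} as a system for a K\"ahler metric. The other two theorems of its introduction are treated as applications. No lemma or proposition of \cite{Sca} is used.

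\paragraph*{Complexified orbits.}
A smooth path in $\cotJ$ is \emph{admissible} if its velocity is $\hat a_t+\frac12\bm I\hat b_t$ for smooth families of real functions $a_t,b_t$. The \emph{complexified orbit} of a point is the set of endpoints of the admissible paths that start there.

Fix $J$, and let $\m K$ be the set of K\"ahler forms in $[\omega_0]$. For $\omega\in\m K$, let $\m E_\omega$ be the space of $\bdiff$-closed $\alpha$ compatible with $\omega$. Write $\delta_\varphi$ for differentiation on $\m K$ in the direction $\I\diff\bdiff\varphi$. Scarpa's connection on $\m E\to\m K$ is
\begin{equation}\label{eq:D}
D_\varphi\alpha=\delta_\varphi\alpha-\bdiff\left(\alpha(\diff\varphi)^\sharp\right).
\end{equation}

\begin{thm}\label{thm:main}
Let $(J,\alpha)\in\cotJ$.
\begin{enumerate}
\item $D$ is a flat connection on $\m E$. A path in $\m K$ has at most one horizontal lift with a given initial value.
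\item The admissible paths from $(J,\alpha)$ are exactly the paths $\psi_t^*(J,\alpha_t)$ obtained as follows. The form $\omega_t$ moves in $\m K$ from $\omega_0$, with $\diff_t\omega_t=\I\diff\bdiff b_t$; the family $\alpha_t$ is a horizontal lift of $\omega_t$ starting at $\alpha$; and $\psi_t$ is the isotopy of
\begin{equation}\label{eq:Y}
Y_t=X_{a_t}+\tfrac12JX_{b_t}
\end{equation}
for some real functions $a_t$, the Hamiltonian fields being those of $\omega_t$.
\item Suppose that $\alpha$ is extended to a horizontal section $\omega\mapsto\alpha(\omega)$. Then every point of the complexified orbit is of the form $\psi^*(J,\alpha(\omega))$ with $\psi^*\omega=\omega_0$, and every $\omega\in\m K$ occurs. Such a point solves \eqref{eq:system} if and only if
\begin{equation}\label{eq:complexified}
\mm_{\bm\Theta}(\omega,J,\alpha(\omega))=0,\qquad\mm_{\bm\Omega}(\omega,J,\alpha(\omega))=0 .
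\end{equation}
\end{enumerate}
\end{thm}

Part 3 is \cite[Theorem 1.1]{Sca}. It is asserted in \cite[\S2.1]{Sca} that horizontal lifts, and hence horizontal extensions, always exist. This is false, already on an elliptic curve (Remark~\ref{rmk:example}), so the extension has to be read as a hypothesis. Part 2 holds without that hypothesis.

The argument in \cite{Sca} has three separate computations: that $D$ preserves compatibility, that its curvature vanishes, and that horizontal lifts are admissible. The last one uses the linearized Nijenhuis identity, and the description of the orbit is given for $H^1(M)=0$. We replace these steps by two one-line identities, \eqref{eq:W} and \eqref{eq:key}, and we need no assumption on $H^1(M)$. The only analysis in our proof is the uniqueness of lifts, which is taken for granted in \cite{Sca}.

\paragraph*{The linearized operator.}
For the two applications we assume, as in \cite{Sca}, that $f=\sum_ak(\lambda_a)$ with $k$ smooth, convex and non-decreasing. The next result is \cite[Theorem 1.3]{Sca}. We prove it without differentiating eigenvalues.

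\begin{thm}\label{thm:linear}
The linearization of $\mm_{\bm\Omega}$ in the horizontal directions is elliptic, and at a solution it is self-adjoint. If $\bm\Omega$ is a metric, as is assumed in \cite{Sca}, its kernel at a solution consists of the functions $\varphi$ with $\m L_{X_\varphi}J=0$ and $\m L_{X_\varphi}\alpha=0$.
\end{thm}

\paragraph*{Toric manifolds.}
On a toric manifold with polytope $P$, an invariant deformation is encoded by a smooth complex symmetric matrix function $H$ on $P$; see Section~\ref{sec:toric}. The following is \cite[Theorem 1.6]{Sca}, with smallness measured in the norm of \cite[Proposition 5.6]{Sca}.

\begin{thm}\label{thm:toric}
There is $\epsilon>0$, depending only on $P$ and $k$, with the following property. If $\|H\|_{C^2}<\epsilon$, then $\mm_{\bm\Omega}=0$ has a torus-invariant solution with deformation $H$ if and only if $P$ is uniformly K-stable.
\end{thm}

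The case $H=0$ contains the existence theorem for toric cscK metrics, which we quote, as \cite{Sca} does. Beyond that case, a single fixed point argument takes the place of the continuity method and its a priori estimates.

\paragraph*{Earlier work.}
The coordinates $(z,\diff\rho/\diff z)$ come from the description of K\"ahler metrics as Lagrangian sections of a twisted cotangent bundle, due to Semmes~\cite{Sem} and Donaldson~\cite{Don02a}; see also \cite{BGZ}. The commuting operators $g^{a\bar b}\diff_{\bar b}$ are familiar from Karabegov's work~\cite{Kar}. For $\alpha=0$, Theorem~\ref{thm:main} is Donaldson's complexification~\cite{Don99}, and we use his isotopies. Imaginary-time Hamiltonian flows of analytic data are studied in \cite{MN}. The connection $D$ and the expansion $J+\varepsilon A$ are Scarpa's. Our contribution is to write $D$ in these coordinates.

Lemma~\ref{lem:unique} uses the Gaussian method of Baouendi and Treves~\cite{BT}, and Remark~\ref{rmk:example} is a variant of Hadamard's example. The moment map formula for the linearization is standard, and it is used in \cite{Sca} to find the kernel. The necessity of uniform stability goes back to Chen--Li--Sheng~\cite{CLS}, with extensions in \cite{Leg,SS}. Our perturbation argument follows LeBrun--Simanca~\cite{LS}; that perturbation yields solutions is also noted in \cite[\S5]{Sca}.

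\section{Complexifying the system}

\subsection{The connection in Darboux coordinates}

In a holomorphic chart write $\omega=\I\diff\bdiff\rho$. When $\I\diff\bdiff\varphi$ is added to $\omega$, we add $\varphi$ to $\rho$. Set
\[
p_a=\diff_a\rho,\qquad \diff^a=g^{a\bar b}\diff_{\bar b},\qquad V_\varphi=(\diff_a\varphi)\,\diff^a=\nabla^{0,1}\varphi .
\]
Since $\bdiff p_a=g_{a\bar b}\,\dd\bar z^b$, the forms $\dd z^a,\dd p_a$ are a complex coframe, and
\[
\omega=\I\,\dd z^a\wedge\dd p_a,\qquad \diff^az^b=0,\qquad \diff^ap_b=\delta^a_b,\qquad \bdiff w=(\diff^aw)\,\bdiff p_a
\]
for every function $w$. The operator $W_\varphi=\delta_\varphi-V_\varphi$ acts on local functions on $\m K\times M$, and it holds the coordinates fixed:
\begin{equation}\label{eq:W}
W_\varphi z^a=0,\qquad W_\varphi p_a=0 .
\end{equation}

We raise an index and write $\alpha=S^{ab}\,\bdiff p_b\otimes\diff_a$. Then $\alpha$ is compatible if and only if $S^{ab}=S^{ba}$, and it is $\bdiff$-closed if and only if $\diff^cS^{ab}=\diff^bS^{ac}$.

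\begin{lemma}\label{lem:flat}
For a section $\alpha$ of $\m E$ we have $D_\varphi\alpha=(W_\varphi S^{ab})\,\bdiff p_b\otimes\diff_a$. The operator $D$ preserves $\m E$ and is flat.
\end{lemma}

\begin{proof}
We have $\alpha(\diff\varphi)^\sharp=S^{ac}\varphi_c\,\diff_a$, where $\varphi_c=\diff_c\varphi$. The $\diff_a$-components of the two terms of \eqref{eq:D} are therefore
\[
(\delta_\varphi S^{ab})\,\bdiff p_b+S^{ab}\,\bdiff\varphi_b
\qquad\text{and}\qquad
\varphi_c(\diff^bS^{ac})\,\bdiff p_b+S^{ac}\,\bdiff\varphi_c .
\]
Subtracting and using $\diff^bS^{ac}=\diff^cS^{ab}$ gives the formula.

For fixed functions $\varphi,\chi$, the commutators $[W_\varphi,\diff^c]$ and $[W_\varphi,W_\chi]$ are vector fields tangent to $M$. By \eqref{eq:W} they annihilate $z$ and $p$, so they vanish. The vanishing of the first shows that $W_\varphi S$ has the same two symmetries as $S$. The vanishing of the second is flatness.
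\end{proof}

Along a path with $\diff_t\omega_t=\I\diff\bdiff b_t$ we write $W_t=\diff_t-V_{b_t}$ and
\[
D_t\alpha_t=(W_tS^{ab})\,\bdiff p_b\otimes\diff_a .
\]
We use this formula also when $\alpha_t$ is compatible but not $\bdiff$-closed.

\begin{lemma}\label{lem:unique}
A horizontal lift that vanishes at $t=0$ vanishes identically.
\end{lemma}

\begin{proof}
By compactness and continuation in $t$, it is enough to prove this near a given point and for small $t$. Take a coordinate ball $B$ about the point and a potential $\rho_0=|z|^2+O(|z|^3)$. After shrinking $B$, the potentials $\rho_t$ are uniformly convex on $B$ for small $t$. Let $\chi\in C_c^\infty(B)$ equal $1$ near the closure of $\frac12B$. For $x\in\frac12B$ and $0\le r\le t$, put
\[
q_r=\left(z^a-z^a(x)\right)\left(p_a(r,\cdot)-p_a(t,x)\right).
\]
Monotonicity of the gradient of $\rho_t$ gives $\Re q_t\ge c|z-z(x)|^2$. Hence $\Re q_r\ge c'>0$ on the support of $\dd\chi$, provided $t$ is small, uniformly in $x$.

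Let $w$ be a component of $S$. Then $W_rw=0$, and $W_rq_r=0$ by \eqref{eq:W}. Integration by parts gives $\diff_r\int v\,\omega_r^n=\int(W_rv)\,\omega_r^n$ for $v$ supported in $B$. So, as $\tau\to+\infty$,
\[
\int_B\chi\,w\,e^{-\tau q_t}\omega_t^n=\int_0^t\!\int_B(W_r\chi)\,w\,e^{-\tau q_r}\omega_r^n\,\dd r=O(e^{-c'\tau}).
\]
Multiply by $\tau^n$ and rescale about $x$. The left-hand side tends to $w(t,x)$ times the integral of a Gaussian whose quadratic form has positive definite real part. That integral is not zero, so $w(t,x)=0$.
\end{proof}

\subsection{Admissible paths}

We have $X_h=\I(\bar V_h-V_h)$ and $JX_h=-(\bar V_h+V_h)$. Thus the field \eqref{eq:Y} satisfies
\begin{equation}\label{eq:key}
\diff_t+Y_t=W_t+X_{a_t}+\tfrac{\I}{2}X_{b_t}.
\end{equation}
On functions annihilated by $W_t$, moving in the K\"ahler class is therefore a Hamiltonian flow in imaginary time.

\begin{prop}\label{prop:velocity}
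Let $\diff_t\omega_t=\I\diff\bdiff b_t$, let $\alpha_t$ be any smooth family compatible with $\omega_t$, and let $\JJ_t$ represent $(J,\alpha_t)$. If the diffeomorphisms $\psi_t$ are generated by \eqref{eq:Y}, then $\psi_t^*\omega_t$ is constant and
\begin{equation}\label{eq:velocity}
\diff_t\,\psi_t^*\JJ_t=\psi_t^*\left(\hat a_t+\tfrac12\bm I\hat b_t+\varepsilon\left(D_t\alpha_t+\overline{D_t\alpha_t}\right)\right).
\end{equation}
\end{prop}

\begin{proof}
We drop the subscript $t$ and let \eqref{eq:key} act on forms by Lie derivatives. Each term on its right-hand side annihilates $\omega=\I\,\dd z^a\wedge\dd p_a$, so $\psi_t^*\omega_t$ is constant.

Consider the forms
\[
\theta^a=\dd z^a+\frac{\varepsilon}{2\I}S^{ab}\,\dd p_b .
\]
Since $\dd p_b\circ(\I-J)=2\I\,\bdiff p_b$, they satisfy $\theta^a\circ\JJ=\I\theta^a$. If a prime denotes either $\diff_t+\m L_Y$ or some $\m L_{X_h}$, differentiating this relation gives
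\[
\theta^a\circ\JJ'=(\theta^a)'\circ(\I-\JJ).
\]
By \eqref{eq:W} and \eqref{eq:key},
\[
(\diff_t+\m L_Y)\theta^a=\m L_{X_a}\theta^a+\tfrac\I2\m L_{X_b}\theta^a+\frac{\varepsilon}{2\I}(WS^{ac})\,\dd p_c ,
\]
where $X_a,X_b$ stand for $X_{a_t},X_{b_t}$. Compose with $\I-\JJ$, and use $\I\theta^a=\theta^a\circ\JJ$ in the middle term. The result is
\[
\theta^a\circ(\diff_t+\m L_Y)\JJ=\theta^a\circ\left(\hat a+\tfrac12\JJ\hat b+\varepsilon\left(D\alpha+\overline{D\alpha}\right)\right).
\]
A real endomorphism $B_0+\varepsilon B_1$ is determined by its compositions with the $\theta^a$: these give first $B_0$ and then $B_1$. This proves \eqref{eq:velocity}.
\end{proof}

\subsection{The equations along an orbit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Lemmas~\ref{lem:flat} and~\ref{lem:unique}.

The paths listed in part 2 are admissible by \eqref{eq:velocity}. Conversely, let $(J_t,\beta_t)$ be admissible, with functions $a_t,b_t$. Let $\chi_t$ be the isotopy of $-Z_t$, where $Z_t=X_{a_t}+\frac12J_tX_{b_t}$ is computed with $\omega_0$. The integrability of $J_t$ says that $\m L_{J_tX}J_t=J_t\m L_XJ_t$. So $\diff_tJ_t=\m L_{Z_t}J_t$, and $\chi_t^*J_t=J$. By Cartan's formula, $\omega_t=\chi_t^*\omega_0$ satisfies $\diff_t\omega_t=\I\diff\bdiff(\chi_t^*b_t)$. The isotopy $\psi_t=\chi_t^{-1}$ is generated by $\chi_t^*Z_t$, which is the field \eqref{eq:Y} for the functions $\chi_t^*a_t$ and $\chi_t^*b_t$. Apply \eqref{eq:velocity} to $\alpha_t=\chi_t^*\beta_t$. Comparison with the given velocity yields $D_t\alpha_t=0$.

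In part 3, uniqueness shows that the lift of any path $\omega_t$ from $\omega_0$ is $\alpha(\omega_t)$. Part 2 now gives the description of the orbit, and every $\omega$ occurs because $\m K$ is convex. Finally, if $\psi^*\omega=\omega_0$, then \eqref{eq:natural} gives
\[
\mm\left(\omega_0,\psi^*J,\psi^*\alpha(\omega)\right)=\psi^*\mm\left(\omega,J,\alpha(\omega)\right)
\]
for both moment maps.
\end{proof}

\begin{rmk}
In \cite{Sca} the orbit is presented as the image of $(\omega,\psi)\mapsto\psi^*(J,\alpha(\omega))$ on all pairs with $\psi^*\omega=\omega_0$, assuming $H^1(M)=0$. Under that assumption every path of such pairs has a generator of the form \eqref{eq:Y}. So \eqref{eq:velocity} shows that the differential of this map has image $\{\hat a+\bm I\hat b\}$, which is \cite[Proposition 2.7]{Sca}. The last display above holds for all these pairs, so the theorem also holds with that definition of the orbit.
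\end{rmk}

\begin{rmk}\label{rmk:example}
Horizontal lifts can fail to exist. Take $M=\mathbb C/(\mathbb Z+\I\mathbb Z)$ with $z=x+\I y$, and
\[
\omega_t=\I\,\dd z\wedge\dd\bar z+t\,\I\diff\bdiff b,\qquad b=\cos2\pi x,\qquad S_0=\sum_{m\ge1}e^{-\sqrt m}e^{2\pi\I my}.
\]
The function $S_0$ is smooth, and in dimension one it defines an element of $\m E_{\omega_0}$. If $W_tS=0$, the $m$-th Fourier coefficient of $S$ in $y$ solves the real transport equation
\[
\diff_tc_m=\frac{b'}{4+tb''}\,(\diff_x-2\pi m)\,c_m .
\]
Its only solution with the given initial value is $c_m=\exp(-\sqrt m-\pi mt\,b'/2)$. Where $b'<0$, this is unbounded in $m$ for each $t>0$. So there is no lift on any time interval.
\end{rmk}

\section{The linearized equation}

From now on $f=\sum_ak(\lambda_a)$, and $\mm$ denotes $\mm_{\bm\Omega}$. The Fujiki--Donaldson form is normalized so that
\begin{equation}\label{eq:moment}
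\langle\dd\mm(\xi),h\rangle_{L^2}=-\bm\Omega(\hat h,\xi).
\end{equation}
For the scalar curvature term this is the theorem of Fujiki and Donaldson~\cite{Fuj,Don97}, and for the term in $f$ it is Cartan's formula. We can write $\bm\Omega(\xi,\bm I\eta)=\int_M\gamma(\xi,\eta)\,\omega_0^n/n!$, where $\gamma$ is a pointwise symmetric form.

\begin{lemma}\label{lem:psh}
The function $f$ is plurisubharmonic. Hence $\gamma(\xi,\xi)>0$ wherever the $J$-component of $\xi$ is not zero.
\end{lemma}

\begin{proof}
At a point of $M$, the pairs $(J,\alpha)$ form the tangent bundle of the Siegel disc $\{Z=Z^\intercal,\ \|Z\|<1\}$. At the tangent vector $(Z,B)$, the $\lambda_a$ are a fixed multiple of the squared singular values of $(1-Z\bar Z)^{-1/2}B(1-\bar ZZ)^{-1/2}$. These singular values are at least those of $B$. So $f(Z,B)\ge f(0,B)$, with equality at $Z=0$. The function $f(0,B)$ is convex in $B$, being the sum of a convex non-decreasing function over the singular values. Therefore the Hessian of $f$ is non-negative along $Z=0$. As $f$ is invariant and the disc is homogeneous, $\dd\dd^cf\ge0$ everywhere.
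\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may linearize at $\omega_0$. Put $\omega_t=\omega_0+t\,\I\diff\bdiff\varphi$ and $S_t=S+tV_\varphi S$. This family is horizontal at $t=0$, so the linearization is $L\varphi=\diff_t|_{t=0}\,\mm(\omega_t,J,\alpha_t)$. Differentiate \eqref{eq:natural} along the isotopy of $\frac12JX_\varphi$, and use \eqref{eq:velocity} and \eqref{eq:moment}. For every $h$ we obtain
\[
\left\langle L\varphi+\tfrac12(JX_\varphi)(\mm),h\right\rangle_{L^2}=-\frac12\int_M\gamma(\hat h,\hat\varphi)\,\frac{\omega_0^n}{n!}.
\]
The operator $\varphi\mapsto\hat\varphi$ has order two. If $\sigma$ is its symbol, the principal symbol of $L$ is thus $-\frac12\gamma(\sigma,\sigma)$. The $J$-component of $\hat\varphi$ is the real part of a non-zero multiple of $\bdiff\nabla^{1,0}\varphi$, and its symbol does not vanish at any non-zero real covector. So $L$ is elliptic by Lemma~\ref{lem:psh}.

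If $\mm=0$, the display shows that $L$ is self-adjoint. If moreover $\bm\Omega$ is a metric, it shows that $L\varphi=0$ exactly when $\hat\varphi=0$.
\end{proof}

\section{Toric manifolds}\label{sec:toric}

Let $M$ be toric, and translate its closed polytope $P$ so that the barycentre is $0$. On the open orbit we use logarithmic coordinates $z=x+\I\vartheta$ and invariant potentials $\rho(x)$. Then $p_a=\frac12\diff\rho/\diff x^a$ is real and $\omega=\dd p_a\wedge\dd\vartheta^a$. So $p$ extends to the moment map $\mu_\omega\colon M\to P$, and $y=p$ are the action coordinates. The symplectic potential $u(y)$ is the Legendre transform of $\rho/2$, and $U=(\nabla^2u)^{-1}=(2g_{a\bar b})$.

The fields $\diff_a$ extend holomorphically to $M$. A smooth complex symmetric matrix function $H$ on $P$ therefore defines a smooth tensor
\[
S=H^{ab}(\mu_\omega)\,\diff_a\otimes\diff_b .
\]
The corresponding deformation $\alpha_H(\omega)$ has matrix $\frac12HU$, and by \eqref{eq:W} it is horizontal along invariant paths. Up to transposition and a constant factor, this is the parametrization of deformations in \cite[\S5]{Sca}. Passing to action-angle coordinates shows that it is equivalent to solve for $\omega$ with $J$ fixed, or for $u$ with the symplectic form fixed. We do not require $\bdiff\alpha_H=0$.

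Let $\dd\sigma$ be the lattice measure on $\diff P$, and set
\[
\m L_P(v)=\int_{\diff P}v\,\dd\sigma-\hat s\int_Pv\,\dd y .
\]
Here $\hat s>0$. The polytope is \emph{uniformly K-stable} if $\m L_P$ vanishes on affine functions and, for some $\lambda>0$, we have $\m L_P(v)\ge\lambda\int_{\diff P}v\,\dd\sigma$ for all continuous convex $v$ with $v\ge v(0)=0$. We quote two results on the uncoupled problem.
\begin{itemize}
\item[(A)] Abreu's formula and Donaldson's integration by parts \cite[Lemma 3.3.5]{Don02b}: for $v\in C^\infty(P)$,
\[
(2\pi)^{-n}\left\langle2(s-\hat s),v\circ\mu_\omega\right\rangle_{L^2}=2\m L_P(v)-\int_P\Tr(U\nabla^2v)\,\dd y .
\]
\item[(B)] If $P$ is uniformly K-stable, the class contains an invariant cscK metric. This follows from Chen--Cheng~\cite{CC} together with \cite{Don02b,His}; see also \cite{LLS}.
\end{itemize}

\begin{lemma}\label{lem:toric}
For each invariant $\omega$ there is a real symmetric matrix function $Q\ge U$ on the interior of $P$ such that, for all $v\in C^\infty(P)$,
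\begin{equation}\label{eq:weak}
(2\pi)^{-n}\left\langle\mm(\omega,J,\alpha_H(\omega)),v\circ\mu_\omega\right\rangle_{L^2}=2\m L_P(v)-\int_P\Tr(Q\nabla^2v)\,\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Move $\omega$ in the direction $b=v\circ\mu_\omega$, with $a=0$. By \eqref{eq:key}, the isotopy $\psi_t$ pulls $\mu_{\omega_t}$ back to $\mu_\omega$. By \eqref{eq:velocity}, $\dd^cf(\hat b)=-2\dot f$, where the dot is the derivative at $t=0$ with $y$ held fixed.

The Legendre transform gives $\dot u=-v/2$, so $\dot U=\frac12U(\nabla^2v)U$. Put $N=\frac12U^{1/2}HU^{1/2}$ and $\Lambda=N\bar N=NN^*\ge0$. Differentiating $f=\Tr k(\frac14HU\bar HU)$ gives
\[
\dot f=\Tr(R\,\nabla^2v),\qquad R=U^{1/2}\Re\left(\Lambda k'(\Lambda)\right)U^{1/2}\ge0 .
\]
By \eqref{eq:mm} and (A), we can take $Q=U+2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
\emph{A solution implies stability.} This holds for every $H$. By \eqref{eq:weak}, $2\m L_P(v)=\int_P\Tr(Q\nabla^2v)\,\dd y$, so $\m L_P$ vanishes on affine functions.

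Let $K=rP$ with $0<r<1$, let $v$ be smooth and convex, and let $c$ be the mean of $\nabla v$ on $K$. We have $v(y)\le v(0)+y\cdot\nabla v(y)$ and $\int_Ky\,\dd y=0$. The $L^1$ Poincar\'e inequality and the positivity of $Q$ on $K$ then give
\[
\int_Kv\,\dd y-|K|v(0)\le\int_Ky\cdot(\nabla v-c)\,\dd y\le C_r\int_K|\nabla^2v|\,\dd y\le C_r'\,\m L_P(v).
\]
By uniform approximation, the inequality between the two ends holds for all continuous convex $v$.

If $v\ge v(0)=0$, then $v$ is non-decreasing along rays from $0$. So $\int_{P\setminus K}v\,\dd y\le C(1-r)\int_{\diff P}v\,\dd\sigma$, with $C$ depending only on $P$. Choose $r$ with $\hat sC(1-r)\le\frac12$. Then
\[
\int_{\diff P}v\,\dd\sigma=\m L_P(v)+\hat s\int_Pv\,\dd y\le(1+\hat sC_r')\,\m L_P(v)+\frac12\int_{\diff P}v\,\dd\sigma ,
\]
which is uniform stability.

\smallskip
\emph{Stability implies a solution.} Let $\omega_*$ be the cscK metric given by (B). We work with invariant real functions in the Sobolev space $W^{4,q}$, where $q>2n$, so that the inclusion into $C^3$ is compact. For small $\varphi$ put $\omega_\varphi=\omega_*+\I\diff\bdiff\varphi$. Its moment map $\mu_\varphi=\mu_*+(\diff_a\varphi)_a$ takes values in $P$; for non-smooth $\varphi$ this follows by approximation.

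On invariant functions, the kernel of $\m D^*\m D$ consists of the affine functions of $\mu_*$. Let $\ell_\varphi\circ\mu_*$ be the $L^2$-projection of $\varphi$ onto this kernel, and set
\[
\m F(\varphi)=\mm\left(\omega_\varphi,J,\alpha_H(\omega_\varphi)\right)-\ell_\varphi\circ\mu_\varphi .
\]
For $H=0$ we have $\m F(0)=0$, and the derivative at $0$ is $A\varphi=-2\m D^*\m D\varphi-\ell_\varphi\circ\mu_*$. This is an isomorphism from $W^{4,q}$ to $L^q$ on invariant functions.

Integrating \eqref{eq:mm} by parts shows that
\[
\mm-2(s-\hat s)=\nabla^*\nabla^*B_2(\alpha)+\nabla^*\left(B_1(\alpha)\nabla\alpha\right),
\]
where the tensors $B_i$ depend smoothly and pointwise on the metric and on $\alpha$, and vanish for $\alpha=0$. In terms of $\varphi$, the right-hand side is $e_1\cdot\nabla^4\varphi+e_0$. The coefficients $e_i$ are smooth functions of the $3$-jet of $\varphi$ and of the $2$-jet of $H$ at $\mu_\varphi$, and they vanish when the latter does. Hence, for small $\varphi$ and $H$,
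\[
\|\m F(\varphi)-A\varphi\|_{L^q}\le C\left(\|\varphi\|_{W^{4,q}}^2+\|H\|_{C^2}\right).
\]

If $r$ is small and $\|H\|_{C^2}\le r^2$, the map $\varphi\mapsto\varphi-A^{-1}\m F(\varphi)$ therefore preserves the closed ball of radius $r$ in $W^{4,q}$. In the weak topology this ball is compact and metrizable. The map is weakly continuous, because weakly convergent sequences converge in $C^3$ and $\m F$ is affine in $\nabla^4\varphi$. The Schauder--Tychonoff theorem gives a fixed point, that is, a solution of $\m F(\varphi)=0$. For small $r$ this quasilinear equation is elliptic. Its coefficients depend on only three derivatives of $\varphi$, so they are H\"older continuous, and elliptic regularity shows that $\varphi$ is smooth.

We now have $\mm=\ell_\varphi\circ\mu_\varphi$. Taking $v=\ell_\varphi$ in \eqref{eq:weak} gives $\int_P\ell_\varphi^2\,\dd y=2\m L_P(\ell_\varphi)=0$. Thus $\mm=0$.
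\end{proof}

\end{document}
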